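# Global vacuum, neutrino sector, CKM phase and $\bar\theta$ in a supersymmetric model with spontaneous CP and R-parity violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a supersymmetric model in which two right-handed sneutrinos break CP and R-parity and generate both the CKM and the leptonic phases. One expectation value is real and the other imaginary, so a residual symmetry keeps the dynamical $\mu$ term real. We prove that, on an open set of parameters, this vacuum is the global minimum of the tree-level potential, charged and coloured directions included. The Higgs mass can be accommodated, and the quark and neutrino data are reproduced in closed form. One neutrino is massless, and oscillation data fix the effective mass of neutrinoless double beta decay up to a twofold choice. R-parity acts as a Nelson–Barr symmetry. We compute the leading one-loop correction to $\bar\theta$ and bound it without using cancellations. For a 2 TeV vector-like quark it is below $10^{-10}$ for non-degenerate squarks above $2\times10^7$ GeV. If the first two doublet squarks are degenerate, $3\times10^5$ GeV suffices.

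## 1 Introduction

The Standard Model (SM) describes the observed CP violation but leaves its pattern unexplained. The Cabibbo–Kobayashi–Maskawa (CKM) phase is of order one, whereas the neutron electric dipole moment (EDM) requires $|\bar\theta|\lesssim10^{-10}$ [1]. This suggests that CP is a symmetry of the Lagrangian which only the vacuum breaks [2]. Neutrino masses are a second open question. In supersymmetry they can arise from the seesaw mechanism together with spontaneous R-parity violation by sneutrino vacuum expectation values (VEVs) [3].

Frank, Huitu and Rüppell [4] combined the two breakings, using three right-handed neutrinos and a singlet with a soft tadpole [5]. They numerically found local minima with acceptable Higgs and neutrino masses, and adjusted parameters to satisfy the constraints from the EDMs and $\epsilon_K$. As they point out, their CKM matrix is real, which conflicts with the data [6]. In addition, the relative phase $\delta_2$ of their Higgs doublets gives $\bar\theta=3\delta_2$ at tree level.

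Related models address parts of this problem. In the $\mu\nu$SSM, R-parity is broken explicitly and the vacuum phases generate leptonic CP violation, but no CKM phase [7]. A complex CKM matrix was obtained with two singlets and a vector-like quark in [8].

The Nelson–Barr mechanism gives a CKM phase with $\bar\theta=0$ at tree level [9, 10]. Dine, Leigh and Kagan [11] studied its supersymmetric version with a vector-like quark far above the soft scale. They found that it needs highly degenerate squarks, and phase alignment in the trilinear terms to about $10^{-7}$. Dine and Draper [12] stressed a further difficulty: a singlet which generates the vector-like mass generically acquires a phase if it couples to the CP-breaking fields. Most later constructions rely on gauge mediation [13]. Recently, CP breaking has been stabilised by soft terms together with strong dynamics [14]. In another recent model [15], $\bar\theta$ is controlled by a split spectrum, with squarks at $10^8$–$10^9$ GeV and much lighter gauginos.

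Here we show that spontaneous CP and R-parity violation can be made compatible with the CKM phase and with $\bar\theta$. We keep the four gauge singlets of [4], make two of them even under matter parity, and add one vector-like quark. The CP-breaking fields couple with unsuppressed strength to the singlets that generate $\mu$ and the vector-like mass. Neither gauge mediation nor light gauginos are needed.

Several ingredients are borrowed. The quark couplings are those of [10] and of the $E_6$ models discussed in [11]. Real and imaginary VEVs were used for the strong CP problem in [16]. The suppression of $\bar\theta$ by weak coupling of the mediator goes back to Nelson [9]; see also [17]. To our knowledge the following results are new: the model with its global minimum, the one-loop formula (24) with the bound (25), and the prediction (15) that the same symmetry makes for neutrinos. Contributions to $\bar\theta$ beyond (24) are only estimated.

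Section 2 defines the model. Section 3 determines the vacuum and the Higgs mass, and Section 4 treats the neutrinos. The CKM matrix, the EDMs and $\epsilon_K$ are the subject of Section 5. Section 6 contains the conclusions.

## 2 The Model

We add to the minimal supersymmetric model two right-handed neutrinos $N_a$, two singlets $S_r$, and a vector-like down-type quark $D,D^c$. We use matter parity, which is equivalent to R-parity. The fields $Q,u^c,d^c,L,e^c,N$ are odd, and $H_1,H_2,S,D,D^c$ are even.

As in [4], all parameters are real, baryon number is conserved, and a $\mathbf Z_3$ symmetry is broken only by soft singlet tadpoles. Our flavour assumption concerns the reflections

$$
\Pi_i:\ (L_i,d^c_i,N_i)\to-(L_i,d_i^c,N_i),\quad i=1,2,3,\qquad\qquad \Pi_e:\ e^c\to-e^c ,
\tag{1}
$$

where there is no $N_3$. We assume that they are broken only by the Yukawa matrices $Y_d,Y_e$ and the corresponding trilinear terms. The violations induced elsewhere by running are estimated in Section 5. The superpotential is then

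$$
\begin{aligned}
W={}&QY_uu^cH_2+QY_dd^cH_1+LY_ee^cH_1+\Big(\lambda_rS_rH_1+\sum_ah_aN_aL_a\Big)H_2\\
&+\Big(k_rS_rD^c+\sum_af_aN_ad^c_a\Big)D+\frac12y_{ra}S_rN_a^2+\frac16\kappa_{rst}S_rS_sS_t .
\end{aligned}
\tag{2}
$$

Matter parity forbids $QD^cH_1$ and $NDD^c$, the two couplings that would spoil the Nelson–Barr texture.

With $W_i=\partial W/\partial\phi_i$, the scalar potential is

$$
V=\sum_i|W_i|^2+V_D+\phi^\dagger m^2\phi+\big(A(\phi)+\xi_r^3S_r+\text{h.c.}\big),
\tag{3}
$$

where $A(\phi)$ contains the same monomials as $W$. The soft masses of $L,d^c,N$ are diagonal but need not be degenerate. Those of $Q,u^c,e^c,S$ are arbitrary real symmetric matrices.

The vacuum we seek is

$$
\langle S_r\rangle=s_r,\quad \langle H^0_{1,2}\rangle=v_{1,2},\quad
\langle N_1\rangle=n_1,\quad\langle N_2\rangle=in_2,\quad
\langle\tilde\nu_i\rangle=(\nu_1,i\nu_2,0),
\tag{4}
$$

with $s_r,v_{1,2},n_a,\nu_a$ real. It breaks CP, matter parity and their product. It preserves

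$$
\mathrm{CP}'=\mathrm{CP}\circ\Pi_2 .
\tag{5}
$$

Only $Y_d$, $Y_e$ and their trilinear terms violate $\mathrm{CP}'$, so every CP-odd observable must involve them. The masses

$$
\mu=\lambda_rs_r,\qquad M=k_rs_r,\qquad M_{N_a}=y_{ra}s_r
\tag{6}
$$

are real.

The second singlet is necessary. Suppose there is only one, as in [4], and neglect the tiny $h_a$. Along the curve $N_1^2=n_1^2+\Delta/y_1$, $N_2^2=-n_2^2-\Delta/y_2$, the derivative $W_S$ is constant. All other terms of $V$ are at most linear in $N_a^2$ and $|N_a|^2$. Hence $V$ is affine in $\Delta$, and (4) cannot be an isolated minimum. A similar counting for supersymmetric vacua appears in [14].

## 3 Vacuum and Higgs Mass

We consider trilinear terms of the form $A=\sum_ia_i\phi_iW_i$, with one real number $a_i$ for each multiplet. The parameter space consists of the couplings in (2), the $a_i$, the soft masses and the tadpoles. We will prove the following statement.

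*Choose any couplings with $\det y\ne0$ and $h_a=0$, any $\tan\beta>1$, and any non-zero $s_r,n_a$ with $\mu,M_{N_a}\neq0$. There are soft terms such that, arbitrarily close to the resulting point, there is an open set of parameters with $h_a\neq0$ and the following property. Up to gauge transformations, $V$ has exactly four global minima in the space of all scalar fields. They have the form (4), lie close to the chosen VEVs up to the signs of $n_a$, and break the electroweak symmetry.*

We first construct a reference point, and then show that its vacuum survives perturbations.

**The reference point.** We complete the square, as is familiar from bounds on trilinear terms [18]. Let $\Phi$ denote all squarks and sleptons, including $D,D^c$ but not $N$. Define

$$
V_*=\sum_i|\mathcal F_i|^2+V_D+\rho^2\sum_r|S_r-s_r|^2+\Phi^\dagger m_\Phi^2\Phi ,\qquad \mathcal F_i=W_i+a_i\phi_i^* .
\tag{7}
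$$

Here $\rho^2>0$, and $m_\Phi^2$ is any positive definite matrix allowed by the symmetries. Up to a constant, (7) has the form (3). The $a_\Phi$ are arbitrary, and we set

$$
\begin{gathered}
a_{N_1}=-M_{N_1},\qquad a_{N_2}=M_{N_2},\qquad a_{H_1}=-\mu\tan\beta,\qquad a_{H_2}=-\mu\cot\beta,\\
a_{S_r}=-\frac{\kappa_{rst}s_ss_t+y_{r1}n_1^2-y_{r2}n_2^2}{2s_r}.
\end{gathered}
\tag{8}
$$

Every term of $V_*$ is non-negative, and a zero must have $\Phi=0$ and $S_r=s_r$. The condition $\mathcal F_{H_1}=0$ then gives $|H_2|=\tan\beta\,|H_1|$, while the hypercharge $D$ term requires $|H_1|=|H_2|$. Thus both doublets vanish. The remaining conditions are

$$
N_1=N_1^*,\qquad N_2=-N_2^*,\qquad y_{r1}(N_1^2-n_1^2)+y_{r2}(N_2^2+n_2^2)=0 .
\tag{9}
$$

Since $\det y\ne0$, the zeros are exactly $(N_1,N_2)=(\pm n_1,\pm in_2)$. These four points are related by CP and matter parity.

The kernel of the Hessian at a zero is found by linearising the squares. This gives $\delta\Phi=\delta S=0$ and $\sum_ay_{ra}\langle N_a\rangle\delta N_a=0$, so $\delta N=0$. One doublet $H$ remains massless, with $H_2^0=\sin\beta\,H^0$ and $H_1^0=\cos\beta\,H^{0*}$. The orthogonal doublet has mass $2|\mu|/\sin2\beta$. We denote all the massive directions by $\varphi$.

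**Large fields.** We must exclude minima that appear far away when the parameters change. Let $q_i$ be the hypercharges. Gauge invariance gives $\sum_iq_i\phi_iW_i=0$, so

$$
\sum_iq_i|\phi_i|^2=D_Y,\qquad \sum_iq_ia_i|\phi_i|^2=\sum_iq_i\phi_i\mathcal F_i .
$$

The singlets do not occur in these equations. Because $a_{H_1}\ne a_{H_2}$, they can be solved for $|H_1|^2$ and $|H_2|^2$. Writing $R^2=|H_1|^2+|H_2|^2$, and $C$ for field-independent constants, we get

$$
R^2\le C\big(|\Phi|^2+|D_Y|+(R+|\Phi|)|\mathcal F|\big).
$$

Each of $|\Phi|^2$, $|S-s|^2$, $D_Y^2$ and $|\mathcal F|^2$ is at most $CV_*$, so $R^2\le C(1+V_*)$. The definition of $\mathcal F_{S_r}$ then expresses $y_{ra}N_a^2$ through quantities bounded by $C(1+V_*)$. Inverting $y$, we obtain for all fields

$$
|\phi|^2\le C(1+V_*).
\tag{10}
$$

The constant can be chosen uniformly for nearby couplings and $a_i$, including $h_a\neq0$.

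Up to a constant, any nearby potential is $V_*+\delta V$. Here $V_*$ is formed with the new couplings and $a_i$, and $\delta V$ contains only mass terms and tadpoles. Hence $|\delta V|\le\epsilon(1+|\phi|^2)$ with $\epsilon$ small. By (10), the global minima lie in a fixed ball. On that ball the potential converges uniformly to the reference potential, so the global minima approach the four zeros.

**Small fields.** Near a zero, $V$ is strictly convex in $\varphi$. For each small $H$ it has a unique minimiser $\varphi(H)$, analytic in $H$ and in the parameters. Gauge invariance implies

$$
V(H,\varphi(H))=V_0+m_H^2H^\dagger H+\lambda_H(H^\dagger H)^2+\dots
$$

At the reference point $m_H^2=0$, and

$$
\frac{g^2+g'^2}{8}\cos^22\beta\ \le\ \lambda_H\ \le\ \frac{g^2+g'^2}{8}\cos^22\beta+\frac{\lambda_1^2+\lambda_2^2}{4}\sin^22\beta .
\tag{11}
$$

The upper bound follows by setting $\varphi=0$. The lower bound follows from $V_*\ge V_D$ and $\varphi(H)=O(H^2)$. In particular, $\lambda_H>0$ nearby.

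Since $\partial m_H^2/\partial m_{H_2}^2=\sin^2\beta$ at the reference point, the open set $m_H^2<0$ comes arbitrarily close to it. On this set the minimum is at $H^\dagger H=v^2\simeq-m_H^2/2\lambda_H$, and we choose $H^0=v$ real.

By uniqueness, $\varphi(H)$ is invariant under every symmetry that fixes $H$ and the zero. Colour and electric charge are therefore unbroken. The potential of the neutral fields contains neither $Y_d$ nor $Y_e$, so it is also invariant under $\mathrm{CP}'$ and $\Pi_3$. Uniqueness now forces the form (4), which completes the proof.

The phases in (4) are thus exact at tree level throughout an open region. The local part of the proof also applies to small trilinear terms outside the family $\sum_ia_i\phi_iW_i$.

We take the superpartners at a scale $\tilde m\gg v$, which requires the usual single tuning of $m_H^2$. The measured Higgs mass corresponds to a running quartic coupling of about $0.04$ at $3\times10^5$ GeV and $0.01$ at $10^8$ GeV [19]. Over this range $(g^2+g'^2)/8\simeq0.06$. For $\lambda_1^2+\lambda_2^2\le10^{-2}$, Eq. (11) and continuity in $\beta$ show that $\lambda_H$ takes every value between $0.003$ and $0.06$. The 125 GeV boson is obtained for $\tan\beta$ between about 3 and 1.5. Threshold corrections shift the required $\beta$.

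## 4 Neutrino Masses and Leptonic CP Violation

We work to second order in $h_a$ and neglect loops containing $Y_e$. The $L_3$ number is then conserved in the neutral sector, so one neutrino is massless. For the other two, $\mathrm{CP}'$ implies

$$
m_\nu=\Theta\,\hat m\,\Theta,\qquad\Theta=\mathrm{diag}(1,i),\qquad \hat m\ \text{real and symmetric}.
\tag{12}
$$

Let a rotation by $\vartheta$ diagonalise $\hat m$. Write its eigenvalues as $\eta_j^2m_j$ and $\eta_k^2m_k$, with $m_{j,k}>0$ and $\eta_{j,k}\in\{1,i\}$, and put $\sigma=\operatorname{sign}\det\hat m$. The charged leptons are diagonalised by a real orthogonal matrix $O_e$. The columns of the lepton mixing matrix are therefore

$$
U_j=\eta_jO_e\begin{pmatrix}\cos\vartheta\\-i\sin\vartheta\\0\end{pmatrix},\quad
U_k=\eta_kO_e\begin{pmatrix}-\sin\vartheta\\-i\cos\vartheta\\0\end{pmatrix},\quad
U_0=O_e\begin{pmatrix}0\\0\\1\end{pmatrix}.
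\tag{13}
$$

The labels $(0,j,k)$ stand for $(1,2,3)$ in normal ordering and $(3,1,2)$ in inverted ordering.

The angle $\vartheta$ is measurable. Since $U_0$ is real, the Jarlskog invariant satisfies $|J|=|U_{e0}U_{\mu0}\,\mathrm{Im}(U_{ej}U_{\mu j}^*)|$. The last factor is, up to sign, the $\tau$ component of $\mathrm{Re}\,U_j\times\mathrm{Im}\,U_j=\pm\frac12\sin2\vartheta\,U_0$. Hence

$$
\zeta\equiv|\sin2\vartheta|=\frac{2|J|}{|U_{e0}U_{\mu0}U_{\tau0}|}.
\tag{14}
$$

Let $(e_1,e_2,e_3)$ be the first row of $O_e$, and put $P_j=|U_{ej}|^2$. From (13),

$$
U_{ej}U_{ek}^*=\eta_j\eta_k^*\Big[-\tfrac12(e_1^2-e_2^2)\sin2\vartheta+ie_1e_2\Big],\qquad P_j-P_k=(e_1^2-e_2^2)\cos2\vartheta .
$$

It follows that $\mathrm{Re}\,(U_{ej}U_{ek}^*)^2=\sigma\big[\tfrac12(P_j-P_k)^2\tan^22\vartheta-P_jP_k\big]$. The effective mass $m_{\beta\beta}=|m_jU_{ej}^2+m_kU_{ek}^2|$ therefore obeys

$$
m_{\beta\beta}^2=(m_jP_j-\sigma m_kP_k)^2+\sigma\,m_jm_k(P_j-P_k)^2\,\frac{\zeta^2}{1-\zeta^2}.
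\tag{15}
$$

Apart from $\sigma=\pm1$, the right-hand side contains only oscillation observables. Residual CP symmetries are known to constrain Majorana phases [20]. Here the relation holds for arbitrary $O_e$ and involves no soft parameter.

In inverted ordering, $\zeta=\sin2\theta_{12}|\sin\delta|$. We take $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$, $m_1=49.1$ meV and $m_2=49.9$ meV, as representative of the global fit [21]. Equation (15) gives:

| $\delta$ | $180^\circ$ | $240^\circ$ or $300^\circ$ | $270^\circ$ |
|---|---|---|---|
| $m_{\beta\beta}$ for $\sigma=+1$ | 18 meV | 31 meV | 48 meV |
| $m_{\beta\beta}$ for $\sigma=-1$ | 48 meV | 41 meV | 18 meV |

It remains to show that the model reaches the observed masses and angles, with any $\delta$. Given these data, rephase the rows of $U$ so that $U_0$ is real. Then rephase $U_j$ so that its real and imaginary parts are orthogonal. This produces the form (13), and so defines $O_e$ and a matrix $\hat m$ for each $\sigma$.

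To compute $\hat m$, take the soft terms (7) with $a_L=0$, for which the left-handed sneutrino VEVs are negligible. The light neutrinos have a higgsino component, $\tilde H_1^0\supset-\sum_ah_a\langle N_a\rangle\nu_{La}/\mu$. Their mass mixing with the heavy neutral fermions is

$$
\sum_ah_a\nu_{La}\Big[v_2\psi_{N_a}-\frac{\langle N_a\rangle}{\mu}\Big(v_2\lambda_r\psi_{S_r}+\frac{v_1}{\sqrt2}(g\tilde W-g'\tilde B)\Big)\Big].
$$

We integrate out $\psi_N$, then $\psi_S$ and the gauginos. To leading order in $v/\tilde m$,

$$
\hat m_{ab}=-v_2^2h_ah_bn_an_bK_{ab},\qquad K_{ab}=w_a\delta_{ab}+z_a^T\Sigma^{-1}z_b+\gamma ,
\tag{16}
$$

with the real quantities

$$
\begin{gathered}
w_a=\frac1{M_{N_a}\langle N_a\rangle^2},\qquad (z_a)_r=\frac{\lambda_r}{\mu}+\frac{y_{ra}}{M_{N_a}},\\
\Sigma_{rs}=\kappa_{rst}s_t-\sum_a\frac{y_{ra}y_{sa}\langle N_a\rangle^2}{M_{N_a}},\qquad
\gamma=\frac{\cot^2\beta}{2\mu^2}\Big(\frac{g^2}{M_2}+\frac{g'^2}{M_1}\Big).
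\end{gathered}
$$

The first term of $K$ is the ordinary seesaw. The off-diagonal entry, and with it all leptonic CP violation, comes from R-parity violation.

The couplings $h_1,h_2$ adjust the sizes of the diagonal entries of $\hat m$ and the sign of $\hat m_{12}$. The overall sign of $\hat m$ is unphysical. Only one condition remains:

$$
\frac{\det K}{K_{12}^2}=\frac{\det\hat m}{\hat m_{12}^2}=\frac{4\sigma m_jm_k}{(m_j-\sigma m_k)^2\zeta^2}.
\tag{17}
$$

Choose $y$ diagonal and $\lambda_2=0$, and let $\kappa_{222}$ be the only non-zero $\kappa$. Then

$$
K=w_1\begin{pmatrix}\tau-1&\tau\\ \tau&\tau+p\end{pmatrix},\qquad
\tau=\frac{\gamma}{w_1}-2,\qquad
p=1+\frac1{w_1}\Big(w_2+\frac1{\kappa_{222}s_2^3-w_2^{-1}}\Big).
\tag{18}
$$

The gaugino masses set $\tau$ without affecting the tree-level vacuum.

- For $\sigma=-1$, take $\kappa_{222}=0$, so that $p=1$. The left side of (17) is $-1/\tau^2$, and the solution is $\tau=\zeta(m_j+m_k)/2\sqrt{m_jm_k}$. The data give $\tau<1$ in both orderings.
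- For $\sigma=+1$, choose $\kappa_{222}$ so that $p=-1$, which is possible if $2w_1+w_2\ne0$. The left side is $(1-2\tau)/\tau^2$, which takes every positive value for $0<\tau<1/2$.

In both cases the diagonal entries of $K$ are non-zero, and $\zeta=0$ corresponds to $\tau=0$. Thus both orderings and every $\delta$ are realised. With $\mu$, $M_{N_a}$ and the gaugino masses of order $\tilde m$, the solution has $n_a\sim(5\text{–}10)\,\tilde m$ and $h_1h_2\sim m_\nu\tilde m/v_2^2$.

## 5 CKM Matrix, Electric Dipole Moments and $\epsilon_K$

The down-type mass matrix, with rows $(Q,D)$ and columns $(d^c,D^c)$, is

$$
\mathcal M=\begin{pmatrix}m&0\\B&M\end{pmatrix},\qquad m=Y_dv_1,\qquad B=(b_1,ib_2,0),\qquad b_a=f_an_a .
\tag{19}
$$

Its determinant is real, as are the up-type and gluino masses. With the appropriate sign of $\det m$, we have $\bar\theta=0$ at tree level.

**The CKM matrix.** The heavy quark has mass $M_D=(M^2+|B|^2)^{1/2}$. The inverse of the light squared-mass matrix is $(m^T)^{-1}(1+B^\dagger B/M^2)m^{-1}$ [10]. General fits of this structure are discussed in [17, 22]. We need one particular solution.

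Work in the basis where $Y_u$ is diagonal, and let $V_d,V_s,V_b$ be the columns of the CKM matrix. (The conjugate matrix belongs to the vacuum with $n_2\to-n_2$.) As in Section 4, rephasing gives

$$
V_b=o_3,\qquad V_d=\cos\vartheta_q\,o_1-i\sin\vartheta_q\,o_2,\qquad V_s=\sin\vartheta_q\,o_1+i\cos\vartheta_q\,o_2 ,
$$

where $o_1,o_2,o_3$ are real and orthonormal. Equation (14) and the data [23] give $\zeta_q=|\sin2\vartheta_q|=2J_q/|V_{ub}V_{cb}V_{tb}|\simeq0.40$. We choose

$$
m=(m_so_1,\ m_so_2,\ m_bo_3),\qquad B=|B|(\cos\vartheta_q,\ i\sin\vartheta_q,\ 0),\qquad \frac{M}{M_D}=\frac{m_d}{m_s}.
\tag{20}
$$

Then $(m^T)^{-1}B^\dagger=|B|V_d/m_s$, and the inverse squared-mass matrix is

$$
\frac{1-V_bV_b^\dagger}{m_s^2}+\frac{V_bV_b^\dagger}{m_b^2}+\Big(\frac1{m_d^2}-\frac1{m_s^2}\Big)V_dV_d^\dagger=\sum_{i=d,s,b}\frac{V_iV_i^\dagger}{m_i^2}.
$$

All quark masses, mixing angles and the CKM phase are reproduced.

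We take $M_D=2$ TeV, above the direct limit [24]. The hierarchy $M_D\ll\tilde m$ is technically natural, since $f_a$ and $k_r$ break a chiral symmetry of $D$.

**The one-loop correction to $\bar\theta$.** We match at $\tilde m$ onto the SM with the vector-like quark, in the unbroken electroweak phase. We keep all terms of $\bar\theta$ of degree zero in $Y_d$ and $Y_e$, counting trilinear terms like the corresponding Yukawa couplings. Ratios of entries of $Y_d$ are retained.

Wave-function factors are positive hermitian and do not contribute. At this order, $\mathrm{CP}'$ preserves the form (4) and keeps the corrections to $M$, $Y_u$, the Higgs mixing and the gluino mass real. In particular, the gluino phase responsible for the $10^{-7}$ condition of [11] is absent. Inverting (19), we are left with

$$
\bar\theta^{(1)}=\mathrm{Im}\,\mathrm{tr}\big(m^{-1}\,\delta m\,E\big),\qquad E=\begin{pmatrix}\mathbf 1_3\\-B/M\end{pmatrix},
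\tag{21}
$$

where $\delta m$ is the $3\times4$ vertex correction to the upper rows of $\mathcal M$.

Each diagram for $\delta m$ is a triangle in which exactly one vertex contains $Y_d$ or its trilinear term. There are three cases.

1. This vertex carries the external $Q$. Then $\delta m=mZ$, with $Z$ independent of $Y_d$. By $\mathrm{CP}'$, both $Z$ and $E$ become real when $d_2^c$ is rephased by $i$. Hence $\mathrm{tr}\,ZE$ is real.
2. It carries the external $d^c$. Then $\delta m=Z'(m,0)$. The matrix $Z'$ is real, because $\mathrm{CP}'$ acts on $Q$ as ordinary CP. The trace is again real.
3. It carries the Higgs field. The line joining the two quark vertices is then a gauge boson or gaugino that couples to $SU(2)$ singlets. Gauge bosons give a real multiple of the tree-level coupling.

Only the gluino and bino diagrams survive.

To evaluate them, collect the singlet squarks into $\chi=(\tilde d^c_1,\tilde d^c_2,\tilde d^c_3,\tilde D^c,\tilde D^*)$. The potential contains $\chi^\dagger\mathcal M_\chi^2\chi+(\tilde Q^TT\chi+\text{h.c.})$, where

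$$
\mathcal M_\chi^2=\mathrm{diag}(\tilde m_1^2,\dots,\tilde m_5^2)+\begin{pmatrix}\mathcal B^\dagger\mathcal B&c^\dagger\\c&\mathcal B\mathcal B^\dagger\end{pmatrix},\qquad T=(t,\ 0,\ mB^\dagger).
\tag{22}
$$

Here $\mathcal B=(B,M)$ and $c=(c_B,A_4M)$, with $c_B=(A_1B_1,A_2B_2,0)$. The parameters $A_1,A_2,A_4$ include the singlet $F$ terms and are real by $\mathrm{CP}'$. The real $3\times3$ matrix $t$ is the usual left-right mixing, including the $\mu$ term. The last column of $T$ comes from $|W_{d^c}|^2$.

With $x$ the squared Euclidean loop momentum and $G_Q=(x+m_Q^2)^{-1}$, the gluino diagram is

$$
\delta m=-\frac{2\alpha_s}{3\pi}\int_0^\infty\frac{M_3\,x\,dx}{x+M_3^2}\;G_Q\,T\,(x+\mathcal M_\chi^2)^{-1},
\tag{23}
$$

restricted to the first four columns.

Put $G_i=(x+\tilde m_i^2)^{-1}$ and $G=\mathrm{diag}(G_1,G_2,G_3)$, and extend $E$ by a vanishing fifth row. Expansion to second order in $\mathcal B$ and $c$ gives

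$$
T(x+\mathcal M_\chi^2)^{-1}E=tG-tGB^\dagger\ell+G_5\,(tGc_B^\dagger-mB^\dagger)\,\ell' ,
$$

with the row vectors $\ell=B(G-G_4)$ and $\ell'=c_BG-A_4G_4B$. The first term is real. In the others, the only phase is $\mathrm{Im}(B_2B_1^*)=b_1b_2$. Defining $X=m^{-1}G_Qm$ and $X'=m^{-1}G_Qt$, we find

$$
\begin{aligned}
\bar\theta^{(1)}&=\frac{2\,b_1b_2}{3\pi}\int_0^\infty x\,dx\left[\frac{\alpha_sM_3}{x+M_3^2}-\frac{\alpha_Y}{24}\,\frac{M_1}{x+M_1^2}\right](I_{12}-I_{21}),\\[1mm]
I_{ab}&=-(G_a-G_4)G_bX'_{ab}+G_5(A_aG_a-A_4G_4)(A_bG_bX'_{ab}-X_{ab}).
\end{aligned}
\tag{24}
$$

The relative corrections are of order $M_D^2/\tilde m^2$. The bino term, with $\alpha_Y=g'^2/4\pi$, follows by replacing $\frac43g_s^2$ with $-\frac1{18}g'^2$.

There are two checks. Equation (24) vanishes for degenerate singlet squarks with equal $A_i$, in agreement with [11]. It also vanishes if $m_Q^2\propto\mathbf 1$ and $m^{-1}t$ is diagonal, as the argument of case 1 requires.

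**The bound.** Assume that all squark soft masses are at least $\tilde m$ and that $|A_i|\le\tilde m$. Assume also that $t=A_Lm+mA_R$, with $A_R$ diagonal and $\|A_L\|+\|A_R\|\le\tilde m$. The soft terms of Section 3 have this form, and the inequalities can be met there because $m_\Phi^2$ and $a_\Phi$ are free.

For the solution (20) and $a,b\in\{1,2\}$,

$$
X_{ab}=o_a^TG_Qo_b,\qquad X'_{ab}=o_a^TG_Q\big(A_L+(A_R)_{bb}\big)o_b .
$$

No factor $m_b/m_d$ appears. In units with $\tilde m=1$, put $\bar G=1/(1+x)$. The off-diagonal entries of $X$ and $X'$ in this block are bounded by $\eta\,\bar G$, where $\eta$ is as follows.

**(i)** For arbitrary real $m_Q^2$ and $A_L$, we may take $\eta=1$.

**(ii)** Suppose that $m_Q^2=\mathrm{diag}(m_0^2,m_0^2,m_0'^2)$ and $A_L=\mathrm{diag}(0,0,A_0)$. Only the top components of $o_1,o_2$ then contribute, and $\eta=|o_{1t}o_{2t}|$. The Cauchy–Schwarz inequality, applied to $|V_{td}|^2|V_{ts}|^2$, gives $\eta\le|V_{td}V_{ts}|\simeq3.5\times10^{-4}$.

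Since $|G_a-G_4|\le\bar G$ and $|A_aG_a-A_4G_4|\le2\bar G$, we have $|I_{12}|,|I_{21}|\le\eta(3\bar G^3+2\bar G^4)$. For any gaugino mass, $x|M_i|/(x+M_i^2)\le\sqrt x/2$. Finally,

$$
\int_0^\infty\frac{\sqrt x}{2}\,(3\bar G^3+2\bar G^4)\,dx=\frac\pi4,\qquad |b_1b_2|\le\frac12\zeta_qM_D^2 .
$$

Together these give

$$
|\bar\theta^{(1)}|\ \le\ \frac16\Big(\alpha_s+\frac{\alpha_Y}{24}\Big)\,\zeta_q\,\eta\,\frac{M_D^2}{\tilde m^2}.
\tag{25}
$$

At the scales of interest $\alpha_s+\alpha_Y/24\lesssim0.06$. For $M_D=2$ TeV, therefore,

$$
|\bar\theta^{(1)}|\lesssim
\begin{cases}
4\times10^{-11}\,(2\times10^7\ \text{GeV}/\tilde m)^2&\text{in case (i)},\\
7\times10^{-11}\,(3\times10^5\ \text{GeV}/\tilde m)^2&\text{in case (ii)}.
\end{cases}
\tag{26}
$$

In both cases the five singlet squark masses and the $A_i$ may differ by factors of order one, and the gaugino masses are unrestricted.

**Other contributions to $\bar\theta$.** These obey a selection rule at every order. The combination of CP with $N_2\to-N_2$ preserves the singlet VEVs and reverses only $f_2$, $h_2$ and their trilinear terms. Thus $\bar\theta$ is odd under this reversal. It is even under $f_a\to-f_a$ and under $h_a\to-h_a$, which are undone by changing the signs of $(D,D^c)$ and of $(L,e^c)$ respectively. Every term therefore contains $f_1f_2$ or $h_1h_2$. By (1), it must also contain a matrix element connecting families 1 and 2, built from $Y_d$ or $Y_e$ respectively.

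The sizes in the rest of this section are power-counting estimates. Terms with $f_1f_2$ have the suppression of (25), with an extra loop factor or extra small Yukawa couplings. Terms with $h_1h_2$ give phases to the singlet and Higgs VEVs. If (1) is imposed at a scale $\Lambda$, they contribute

$$
\delta\bar\theta\sim h_1h_2\,y_\tau^2\,\max\left\{\frac{n_1n_2}{16\pi^2\tilde m^2},\ \Big(\frac{\ln(\Lambda/\tilde m)}{16\pi^2}\Big)^2\right\}\sim10^{-11}\,\frac{\tilde m}{10^8\ \text{GeV}} .
\tag{27}
$$

We used $h_1h_2\simeq2\times10^{-7}$, $y_\tau^2\simeq4\times10^{-4}$ and $n_a\simeq5\tilde m$ at $\tilde m=10^8$ GeV, with $\Lambda=10^{16}$ GeV. This term grows with $\tilde m$, so we restrict ourselves to $\tilde m\lesssim10^8$ GeV.

Below $\tilde m$, the vector-like quark contributes at two and three loops. The estimates of [17] give about $10^{-15}$ for our value $b_1b_2/M^2\simeq80$.

**Dipole moments.** The selection rule also applies to the electron EDM. Even allowing a chirality flip on the $\tau$ line, the superpartner contribution is

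$$
d_e\sim\frac{e\,g^2}{16\pi^2}\,\frac{m_\tau\tan\beta}{\tilde m^2}\,\frac{h_1h_2n_1n_2}{\tilde m^2}\lesssim10^{-34}\ e\,\text{cm}
$$

for $\tilde m\ge3\times10^5$ GeV. The limit is $4.1\times10^{-30}\,e\,$cm [25]. The light-quark dipoles are at most of order $e\,(\alpha_s/4\pi)\,m_s/\tilde m^2\lesssim10^{-28}\,e\,$cm, well below the neutron limit of $1.8\times10^{-26}\,e\,$cm [1].

**The kaon system.** For the solution (20), $\mathcal M$ splits into the entries $m_b$ and $m_s$ and a $2\times2$ block for $d$ and $D$. The heavy quark mixes only with $d$, with left-handed angle $m_s/M_D$. There are no tree-level flavour-changing $Z$ couplings.

The light $d^c$ state is mostly $D^c$, so the squark mass insertions satisfy $\delta_{RR}\lesssim m_d/m_s$ and $\delta_{LL}\lesssim\eta$. For comparable squark and gluino masses, the most constrained box coefficient is $|C_4|\simeq0.13\,\alpha_s^2\delta_{LL}\delta_{RR}/\tilde m^2$ [26]. This is at most about $10^{-19}\ \text{GeV}^{-2}$ at the reference scales in (26), against a limit of order $10^{-17}\ \text{GeV}^{-2}$ [27]. Thus $\epsilon_K$ is generated by the CKM phase, as in the SM.

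## 6 Conclusions and discussion

Two sneutrino VEVs, one real and one imaginary, can be the only source of both CP and R-parity violation. We proved that such a vacuum is the global tree-level minimum on an open set of parameters. It accommodates the Higgs mass and reproduces the quark masses, the CKM matrix and the neutrino data.

This removes the real CKM matrix and the tree-level $\bar\theta$ of [4], together with the need for cancellations in the EDMs. The leading one-loop $\bar\theta$ is given by (24) and bounded by (25). Taking the estimate (27) into account, the model is viable for $2\times10^7\lesssim\tilde m/\text{GeV}\lesssim10^8$ without squark degeneracy. With two degenerate doublet squarks the range extends down to $3\times10^5$ GeV, more than two orders of magnitude below the squark masses of [15].

The neutrino sector provides the most direct test. The lightest neutrino is essentially massless, and a measurement of $\delta$ leaves only the two values (15) for $m_{\beta\beta}$ in each ordering. The bound (25) also favours a light vector-like quark, which for the solution (20) decays to first-generation quarks.

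Several limitations remain. The electroweak scale is tuned, and the ratio $|B|/M$ is an input. The global statement concerns the tree-level potential with the trilinear terms of Section 3, and corrections to $\bar\theta$ beyond (24) have been estimated rather than computed. We assumed that supersymmetry breaking conserves CP and respects (1). Unlike [15], we have not treated the supergravity sector or higher-dimensional operators, which must carry the same small symmetry-breaking factors as the couplings in (2). Finally, the domain walls between the four vacua must be inflated away, and we have not addressed baryogenesis or dark matter.
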